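# An elementary proof of the classification of braided graded extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davydov and Nikshych proved that braided $A$-extensions of a finite braided tensor category $\mathcal B$ are classified by braided monoidal 2-functors from $A$ to the braided 2-categorical Picard group of $\mathcal B$. We prove this equivalence of 2-groupoids in the same generality, using the universal property of the relative tensor product and ordinary adjoint functors. The proof needs no $\alpha$-induction, exact module categories or dual tensor categories, and it does not rely on the unbraided classification. The same argument classifies tensor, central and symmetric extensions.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Tensor categories are finite in the sense of [EGNO] and need not be semisimple. Fix a braided tensor category $(\mathcal B,c)$ and a finite abelian group $A$.

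A *braided $A$-extension* of $\mathcal B$ is a braided tensor category $\mathcal C=\bigoplus_{x\in A}\mathcal C_x$ with $\mathcal C_e=\mathcal B$, all $\mathcal C_x\neq0$, and $\mathcal C_x\otimes\mathcal C_y\subset\mathcal C_{xy}$. These form a 2-groupoid $\mathbf{Ex}_{br}(A,\mathcal B)$. Its 1-cells are degree-preserving braided equivalences and its 2-cells are monoidal isomorphisms, both restricting to the identity on $\mathcal B$.

Let $\mathbf Z$ be the center of the monoidal 2-category $\mathbf{Mod}(\mathcal B)$ of $\mathcal B$-module categories. Its invertible objects, 1-cells and 2-cells form $\mathbf{Pic}_{br}(\mathcal B)$. In [DN] this is described in terms of braided module categories, with the braided monoidal structure transported from $\mathbf Z$. Lemma 3 below also reproves that description.

**Theorem 1** ([DN, Theorem 8.18]). *Sending an extension to its family of components is a 2-equivalence*
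$$\mathbf{Ex}_{br}(A,\mathcal B)\ \simeq\ \mathbf{2\text{-}Fun}_{br}(A,\mathbf{Pic}_{br}(\mathcal B)),$$
*where the right side is the 2-groupoid of braided monoidal 2-functors.*

### Previous work

The correspondence goes back to Etingof, Nikshych and Ostrik [ENO], who treated unbraided and crossed braided extensions of fusion categories. Edie-Michell [EM] reproved the unbraided fusion case graphically. Décoppet and Xu [DX] study $\mathbf Z$ and braided algebras in it, for fusion $\mathcal B$, using local modules in braided 2-categories. Analogues for fusion 2-categories appear in [De, KPY].

The only proof of Theorem 1 in full generality that I know is the original one. It builds on the unbraided classification [DN, Theorem 8.5] and on the results in the middle column below.

### What is new

The theorem is due to Davydov and Nikshych. The contribution here is the proof, which replaces each of its ingredients by a direct argument.

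| Step | In [DN] | Here |
|---|---|---|
| $\mathcal C_x\boxtimes_{\mathcal B}\mathcal C_y\simeq\mathcal C_{xy}$ | Taken from the theory of [ENO] | An explicit inverse |
| Rigidity of the reconstructed category | Exactness of invertible modules, due to Ostrik; the equivalence $\mathbf{BrPic}(\mathcal B)\simeq\mathbf{Pic}(\mathcal Z(\mathcal B))$; duality for exact module categories [EO] | Projectives have duals, and one projective gives the rest |
| The center $\mathbf Z$ | Presentations of modules by algebras, $\alpha$-induction, and an auxiliary 2-category | Naturality along functors $\mathcal B\to\mathcal M$ |
| Comparison of axioms | Cubes, octahedra and prisms | All structure 2-cells become identities, so the axioms coincide |

The key observation is that every half-braiding is isomorphic to a flip $m\boxtimes n\mapsto n\boxtimes m$ whose coherence cells are identities. A braided monoidal 2-functor is then literally a graded braided category with some extra linearity data. Evaluation at the unit object shows that those data are redundant.

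Some ideas are borrowed. Handling coherence through multilinear maps is classical; see [H], and [G] for balanced functors. The first half of Lemma 2 imitates the usual argument for strongly graded rings [Da]. The role of projectives in rigidity is familiar from [BJS]. So is the principle that algebras in $\mathcal B$-modules are algebras under $\mathcal B$; see also [L, §3.4.1].

### Results used

Besides coherence, the standard unit identities and the simplicity of $\mathbf 1$ [EGNO], we use two facts about finite module categories over a tensor category.

* The product $\mathcal M\boxtimes\mathcal N=\mathcal M\boxtimes_{\mathcal B}\mathcal N$ exists and is finite. Right exact functors out of it are equivalent to balanced functors out of $\mathcal M\times\mathcal N$ that are right exact in each variable [DSS, §3]. This is needed to state the theorem, and we use no particular construction of it.
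* A right exact module functor has a right adjoint, and the adjunction is one of module functors [DSS, §§1.2, 2.1].

The cohomological description of 2-functors in [DN, §2] is a separate result, which we neither use nor reprove.

## 2. Pure tensors

A *module* is a finite left $\mathcal B$-module category. Functors are $k$-linear and right exact in each variable, except that this is not assumed of adjoints. The letters $X,Y,Z$ denote objects of $\mathcal B$. We often write actions and products by juxtaposition, and we suppress the constraints of $\mathcal B$ and its modules. For $m\in\mathcal M$, let $\hat m:\mathcal B\to\mathcal M$ be the module functor $Z\mapsto Zm$.

A *multilinear functor* $F:\mathcal M_1\times\dots\times\mathcal M_r\to\mathcal N$ comes with natural isomorphisms
$$\ell_i^X:\ XF(\dots,m_i,\dots)\to F(\dots,Xm_i,\dots)$$
such that
$$\ell_i^{XY}=\ell_i^X\circ X\ell_i^Y,\qquad 
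\ell_j^Y\circ Y\ell_i^X=\ell_i^X\circ X\ell_j^Y\circ c_{Y,X}\quad(i<j).\tag{1}$$
We also index $\ell$ by the name of its variable. A transformation is *linear* in a variable if it commutes with the corresponding $\ell$.

For $r=0$ a multilinear functor is an object, and for $r=1$ it is a module functor. For $r=2$ it is a balanced module functor, with balancing $\ell_2\ell_1^{-1}$. Here, as in [DN, Remark 4.8], a module is a bimodule by $m\cdot X:=Xm$. The constraints $(Xm)\cdot Y\to X(m\cdot Y)$ and $(m\cdot X)\cdot Y\to m\cdot(XY)$ are both $c_{Y,X}$.

Thus $(m,n)\mapsto m\boxtimes n$ is the universal bilinear functor. The second equation in (1) says that each $\ell_i$ is linear in the other variables, where $X(-)$ is made a module functor by $c$ or $c^{-1}$. So the universal property applies with the other variables as parameters, and we obtain:

> **(P)** Consider any bracketed product of $\mathcal M_1,\dots,\mathcal M_r$ and copies of the unit $\mathcal B$. Restriction to pure tensors, with $\mathbf 1$ in the unit slots, is an equivalence from module functors out of this product to multilinear functors out of $\mathcal M_1\times\dots\times\mathcal M_r$.

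We choose the extension of a multilinear functor to agree with it exactly on pure tensors. This is possible because distinct tuples may be taken to give distinct objects. Call a 2-cell *trivial* if it is the identity on pure tensors.

The monoidal structure of $\mathbf{Mod}(\mathcal B)$ is defined by (P). Products of functors act factorwise, associators rebracket, unitors delete $\mathbf 1$, and all structure 2-cells are trivial. As a bilinear functor, the left unitor is the action $(Z,m)\mapsto Zm$, with $\ell_1=\mathrm{id}$ and $\ell_2^X=c_{X,Z}$.

## 3. Rigidity

No braiding is used in this section, and $\boxtimes$ refers to left and right multiplication by $\mathcal B$.

**Lemma 2.** *Let $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$ be a $k$-linear monoidal category graded by a group, with finite abelian components and right exact tensor product. Suppose that $\mathcal B=\mathcal C_e$ is a tensor category. The following are equivalent.*

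*(a) $\mathcal C$ is rigid and every $\mathcal C_g$ is nonzero.*

*(b) Every multiplication functor $\mu:\mathcal C_g\boxtimes\mathcal C_h\to\mathcal C_{gh}$ is an equivalence.*

*Proof.* If a homogeneous $V\ne0$ has a left dual, then $\mathrm{ev}:V^*V\to\mathbf 1$ is nonzero. It is therefore an epimorphism, since $\mathbf 1$ is simple.

(a)⇒(b). Choose $0\neq V\in\mathcal C_h$ and put
$$K=V^*V,\qquad d=\mathrm{ev}\otimes K-K\otimes\mathrm{ev}:\ KK\to K.$$
Then $\mathrm{ev}\circ d=0$, and $d$ maps $(\ker\mathrm{ev})K$ onto $\ker\mathrm{ev}$. Hence $\operatorname{coker}d=\mathbf 1$. Define a right exact functor $\nu:\mathcal C_{gh}\to\mathcal C_g\boxtimes\mathcal C_h$ by
$$\nu(W)=\operatorname{coker}\big(WV^*VV^*\boxtimes V\longrightarrow WV^*\boxtimes V\big).$$
The arrow is the difference of two maps. The first evaluates the first $V^*V$. The second moves $VV^*$ across $\boxtimes$ and evaluates the last $V^*V$.

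We have $\mu\nu(W)\cong\operatorname{coker}(Wd)\cong W$. Moving the objects $nV^*$ and $nV^*VV^*$ of $\mathcal B$ across $\boxtimes$ gives
$$\nu\mu(m\boxtimes n)\cong\operatorname{coker}(m\boxtimes nd)\cong m\boxtimes n.$$
This isomorphism is balanced, because moving a product across $\boxtimes$ is the same as moving its factors in turn. So $\nu\mu\cong\mathrm{id}$.

(b)⇒(a). The components are nonzero because $\mathcal C_g\boxtimes\mathcal C_{g^{-1}}\simeq\mathcal B$. By left–right symmetry it suffices to find a left dual of each $V\in\mathcal C_g$. Let $R_V$ be the right adjoint of $-\otimes V:\mathcal B\to\mathcal C_g$.

*If $R_V$ preserves epimorphisms, then $V$ has a left dual.* Indeed, $R_V$ is then exact, so we may apply the 2-functor $\mathcal C\boxtimes-$ to the adjunction. By (b), this shows that $-\otimes V:\mathcal C\to\mathcal C$ has a right adjoint as a left $\mathcal C$-module functor. Every left $\mathcal C$-module endofunctor of $\mathcal C$ is a right multiplication. So the adjoint has the form $-\otimes V^*$, and the unit and counit are the coevaluation and evaluation.

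If $V$ is projective, then
$$\operatorname{Hom}(X,R_V(-))\cong\operatorname{Hom}(V,{}^*X\otimes-)$$
is exact for every $X\in\mathcal B$. Hence $R_V$ preserves epimorphisms, and $V$ has a left dual.

For general $V$, choose a nonzero projective $P\in\mathcal C_{g^{-1}}$. Both $P$ and $PV\in\mathcal B$ have left duals. Taking right adjoints of $-\otimes PV:\mathcal C_g\to\mathcal B\to\mathcal C_g$ gives
$$R_V(W)\,P^*\cong W\,(PV)^*,$$
which is right exact in $W$. So for an epimorphism $f$, the object $X=\operatorname{coker}R_V(f)$ satisfies $XP^*=0$. If $X$ were nonzero, then $P^*\neq0$ would be a quotient of $X^*XP^*=0$. Hence $X=0$, and $R_V$ preserves epimorphisms. ∎

## 4. Half-braidings are flips

Recall the definition of $\mathbf Z$ from [BN] and [DN, §2.3].

* An object is a module $\mathcal N$ with a pseudonatural equivalence $S_{\mathcal M}:\mathcal M\boxtimes\mathcal N\to\mathcal N\boxtimes\mathcal M$ and an associative invertible modification $\gamma_{\mathcal L,\mathcal M}:S_{\mathcal L}S_{\mathcal M}\Rightarrow S_{\mathcal L\boxtimes\mathcal M}$.
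* A 1-cell is a module functor $F$ with an invertible modification $\varphi_{\mathcal M}:FS_{\mathcal M}\Rightarrow S'_{\mathcal M}F$. The cells $\gamma,\gamma'$ must identify $\varphi_{\mathcal L\boxtimes\mathcal M}$ with the pasting of $\varphi_{\mathcal L}$ and $\varphi_{\mathcal M}$.
* A 2-cell is a module transformation commuting with $\varphi$.

The half-braiding of a product is the composite of the half-braidings. The braiding of $\mathbf Z$ is the half-braiding of the second factor. All structure 2-cells of $\mathbf Z$ are pasted from those of $\mathbf{Mod}(\mathcal B)$, the naturality cells of $S$, and the cells $\gamma$ and $\varphi$.

Let $\sigma_{X,n}$ be a natural automorphism of $Xn$, for $n\in\mathcal N$. If $F$ is multilinear and has a variable $n\in\mathcal N$, put
$$\sigma_n=\ell_n^{-1}\circ F(\sigma_{X,n})\circ\ell_n\ \in\ \operatorname{Aut}\big(XF(\dots)\big).$$
Define the *flip* of $F$ by
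$$F^\flat(\dots,m,n,\dots)=F(\dots,n,m,\dots),$$
with $\ell_m$ replaced by $\ell_m\sigma_n^{-1}$ and all other $\ell$ unchanged.

Call $\sigma$ a *module braiding* if
$$\sigma_{XY,n}=X\sigma_{Y,n}\circ c_{Y,X}\circ Y\sigma_{X,n}\circ c_{Y,X}^{-1},\qquad
\sigma_{X,Yn}=c_{Y,X}\circ Y\sigma_{X,n}\circ c_{X,Y}.\tag{2}$$
This is [DN, Definition 4.1], with one axiom substituted into the other. The notion is due to Enriquez and Brochier; see [BBJ].

**Lemma 3.**

*(i) If $\sigma$ is a module braiding on $\mathcal N$, then the flips $S_{\mathcal M}(m\boxtimes n)=n\boxtimes m$, with trivial naturality cells and trivial $\gamma$, define an object $\mathcal N_\sigma$ of $\mathbf Z$.*

*(ii) Every object of $\mathbf Z$ is equivalent to some $\mathcal N_\sigma$.*

*(iii) Let $F:\mathcal N_1\times\dots\times\mathcal N_r\to\mathcal N$ be a multilinear functor between such objects, with $r\geq0$. The induced module functor lifts to $\mathbf Z$ if and only if*
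$$\sigma_{X,F(n_1,\dots,n_r)}=\sigma_{n_1}\cdots\sigma_{n_r}.\tag{3}$$
*Its cell $\varphi$ is necessarily trivial. Every module transformation between such lifts is a 2-cell of $\mathbf Z$.*

*Proof.* (i) We check (1) for the flip of the universal bilinear functor $(n,m)\mapsto n\boxtimes m$. Each equation at $m$ is the image under $\mathcal N\boxtimes\hat m$ of the same equation at $\mathbf 1\in\mathcal B$. So take $\mathcal M=\mathcal B$, and identify $\mathcal N\boxtimes\mathcal B$ with $\mathcal N$ by $n\boxtimes Z\mapsto Zn$. Before the flip, $\ell_n^X=c_{Z,X}^{-1}$ and $\ell_Z=\mathrm{id}$. After it,
$$\ell_Z^X=c_{Z,X}\circ Z\sigma_{X,n}^{-1}\circ c_{Z,X}^{-1}.$$
At $Z=\mathbf 1$, the two equations in (1) that involve $\ell_Z$ read
$$\sigma_{XY,n}^{-1}=c_{Y,X}\circ Y\sigma_{X,n}^{-1}\circ c_{Y,X}^{-1}\circ X\sigma_{Y,n}^{-1},\qquad
c_{X,Y}^{-1}\circ Y\sigma_{X,n}^{-1}=\sigma_{X,Yn}^{-1}\circ c_{Y,X}.$$
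These are equivalent to (2). So $S_{\mathcal M}$ exists, and precomposition with it takes any $F$ to $F^\flat$.

The functor $S_{\mathcal B}$ is an equivalence, since it sends $\mathbf 1\boxtimes n$ to $n\boxtimes\mathbf 1$. Consider the reverse flip $(n,m)\mapsto m\boxtimes n$, with $\ell_m$ replaced by $\ell_m\sigma_n$. It is bilinear: again it suffices to take $\mathcal M=\mathcal B$, where its composite with the equivalence $S_{\mathcal B}$ is the universal bilinear functor. The twists in the two flips cancel, so every $S_{\mathcal M}$ is an equivalence.

Of the constraints $\ell$, the twist $\sigma_n$ involves only $\ell_n$. Hence flipping commutes with applying a module functor to $m$. For the same reason, flipping $n$ past two variables together gives the same multilinear functor as flipping it past them in turn. So the trivial naturality cells and the trivial $\gamma$ exist. Their axioms hold because the two sides are identical on pure tensors.

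(ii) Let $(\mathcal N,S,\gamma)\in\mathbf Z$. Under the unitors, $S_{\mathcal B}$ is an autoequivalence $T$ of $\mathcal N$. The cell $\gamma_{\mathcal B,\mathcal B}:TT\Rightarrow T$ therefore equals $T\varepsilon$ for a unique isomorphism $\varepsilon:T\Rightarrow\mathrm{id}$. The naturality cell at $\hat m$, followed by $\varepsilon$, gives
$$S_{\mathcal M}(m\boxtimes n)\ \cong\ (\mathcal N\boxtimes\hat m)\,S_{\mathcal B}(\mathbf 1\boxtimes n)\ \cong\ n\boxtimes m.$$
This isomorphism is natural in both variables and linear in $n$. Transport $S$ and $\gamma$ along it.

The naturality cell at a module functor $H$ becomes trivial, because naturality cells respect composition and the trivial isomorphism $H\hat m\cong\widehat{Hm}$. The cell $\gamma_{\mathcal B,\mathcal B}$ becomes trivial by the choice of $\varepsilon$. The modification axiom at $(\hat l,\hat m)$ then makes $\gamma_{\mathcal L,\mathcal M}$ the identity at every $l\boxtimes m\boxtimes n$.

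The new $S_{\mathcal M}$ has the standard $\ell_n$. Its other constraint is the standard $\ell_m$ precomposed with an automorphism of $X(n\boxtimes m)$. For $m=\mathbf 1\in\mathcal B$ this is an automorphism of $Xn$, which we name $\sigma_{X,n}^{-1}$. Since the trivial naturality cell at $\hat m$ is bilinear, the automorphism for general $m$ is $\sigma_n^{-1}$. So $S_{\mathcal M}$ is the flip, and the computation in (i) gives (2).

(iii) Write $F=F(n_1,\dots,n_r)$. The source and target of $\varphi_{\mathcal M}$ both send $m\boxtimes n_1\boxtimes\dots\boxtimes n_r$ to $F\boxtimes m$. For $m=\mathbf 1\in\mathcal B$, the component of $\varphi$ is $t\boxtimes\mathbf 1$ for some $t\in\operatorname{Aut}F$. The modification axiom at $\hat m$ makes it $t\boxtimes m$ in general. Compatibility with $\gamma$ gives $t=t^2$, so $\varphi$ is trivial.

Conversely, a trivial $\varphi$ satisfies all the axioms and commutes with every module transformation. It exists exactly when its source and target have the same constraints. These can differ only in the variable $m$, where they are $\ell_m\sigma_{n_r}^{-1}\cdots\sigma_{n_1}^{-1}$ and $\ell_m\sigma_F^{-1}$. They agree for all $m$ if and only if (3) holds. ∎

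Taking $r=1$, we see that $\mathbf Z$ is equivalent to the 2-category of braided module categories. Moreover, **on products of the objects $\mathcal N_\sigma$, every structure 2-cell of $\mathbf Z$ is trivial**, since it is pasted from trivial cells.

## 5. Proof of Theorem 1

### Step 1. Unwinding the definition

By Lemma 3(ii), we may restrict attention to 2-functors whose values have the form $(\mathcal C_x)_\sigma$. Such a braided monoidal 2-functor consists of equivalences $\mathcal C_x\boxtimes\mathcal C_y\to\mathcal C_{xy}$ and $\mathcal B\to\mathcal C_e$ in $\mathbf Z$, together with invertible associativity, unit and braiding 2-cells [DN, §2.2]. Its values are automatically invertible.

Restrict these data to pure tensors. All the other cells in the axioms are trivial, so the axioms become the pentagon, the triangle and the two hexagons. By (P) and Lemma 3(iii), the data are therefore an $A$-graded braided monoidal structure $(\otimes,u,a,\lambda,\rho,b)$ on $\mathcal C=\bigoplus_x\mathcal C_x$, together with a bilinear structure $\ell_1,\ell_2$ on $\otimes$, such that:

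* **(F1)** $\otimes$ and $\hat u$ induce equivalences $\mathcal C_x\boxtimes\mathcal C_y\to\mathcal C_{xy}$ and $\mathcal B\to\mathcal C_e$;
* **(F2)** $a,\lambda,\rho$ are linear in every variable;
* **(F3)** $b:\otimes^\flat\Rightarrow\otimes$, with components $b_{n,m}:n\otimes m\to m\otimes n$, is bilinear;
* **(F4)** $\sigma_{X,m\otimes n}=\sigma_m\sigma_n$ and $\sigma_{X,u}=\mathrm{id}$.

Here $b$ is the inverse of the braiding cell $\delta$ of [DN]. One satisfies the two hexagons exactly when the other does.

### Step 2. An extension gives a 2-functor

Let $\mathcal C$ be an extension, with braiding $b=c$. Let $\mathcal B$ act by left multiplication, and put
$$\ell_1^X=a_{X,m,n}^{-1},\qquad \ell_2^X=c_{X,m}\otimes n,\qquad \sigma_{X,n}=c_{n,X}\,c_{X,n}.\tag{4}$$
With $a,\lambda,\rho$ suppressed, the required identities all come from the hexagons:

* For (1), $\ c_{XY,m}=(c_{X,m}Y)(Xc_{Y,m})$ and $c_{Y,Xm}=(Xc_{Y,m})(c_{Y,X}m)$.
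* For (F2), $\ c_{X,lm}=(l\,c_{X,m})(c_{X,l}\,m)$.
* For (F3), $\ c_{Xn,m}=(c_{X,m}n)(Xc_{n,m})$ and $c_{n,Xm}=(Xc_{n,m})(c_{n,X}m)$.
* For (F4), $\ c_{mn,X}\,c_{X,mn}=(c_{m,X}n)(m\,\sigma_{X,n})(c_{X,m}n)$.

By (F3), $\otimes^\flat$ inherits the equations (1) from $\otimes$. Taking $m\in\mathcal B$ gives (2), so $\sigma$ is a module braiding.

Finally, $c_{X,m}$ identifies the right action of §2 with right multiplication, and the balancing $\ell_2\ell_1^{-1}$ with the associator. So $\boxtimes$ has the same meaning here as in §3, and Lemma 2 gives (F1).

### Step 3. Every 2-functor arises in this way

Take data as in Step 1. Transport them along $\hat u$, so that $\mathcal C_e=\mathcal B$ and $u=\mathbf 1$. By (P), $\lambda$ extends to a bilinear isomorphism from $\otimes|_{\mathcal B\times\mathcal C}$ to the action. Transport along this too. Now $\otimes|_{\mathcal B\times\mathcal C}$ is the action with its standard bilinear structure, and $\lambda=\mathrm{id}$. Hence $a_{\mathbf 1,m,n}=\mathrm{id}$. We show that (4) is forced.

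Linearity of $a$ in its first variable, at $(\mathbf 1,m,n)$, gives $a_{X,m,n}\circ\ell_1^X=\mathrm{id}$. For $m\in\mathcal B$, this says that $a$ is the module constraint of $\mathcal C$. So $\mathcal B$ is a monoidal subcategory acting by left multiplication. We may now suppress $a$ and $\rho$.

Let $\beta_{X,m}:Xm\to mX$ be the value of $\ell_2^X$ at $(m,\mathbf 1)$. By our normalization, $\beta_{X,Y}=c_{X,Y}$. Linearity of $a$ in its second variable, at $(m,\mathbf 1,n)$, gives $\ell_2^X=\beta_{X,m}\otimes n$.

Condition (F3) now reads
$$b_{Xn,m}=(\beta_{X,m}\otimes n)\circ Xb_{n,m},\qquad
b_{n,Xm}\circ(\beta_{X,n}\sigma_{X,n}^{-1}\otimes m)=Xb_{n,m}.$$
Setting $n=\mathbf 1$ in the first equation gives $\beta_{X,m}=b_{X,m}$. Setting $m=\mathbf 1$ in the second then gives $\sigma_{X,n}=b_{n,X}b_{X,n}$.

So $b$ extends the braiding of $\mathcal B$, and (4) holds. By (F1) and Lemma 2, $\mathcal C$ is rigid and its components are nonzero. It is therefore an extension, and it induces the normalized 2-functor.

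### Step 4. Morphisms

Let $\mathcal C,\mathcal C'$ be extensions, and again restrict to pure tensors. A braided monoidal pseudonatural equivalence between their 2-functors is a graded braided equivalence $(F,J):\mathcal C\to\mathcal C'$ together with a module structure $\ell$ on $F$. The conditions are that the tensor constraint $J$ is bilinear and that $F$ commutes with $\sigma$. An invertible monoidal modification is a linear monoidal isomorphism. (The unit constraint of a monoidal equivalence exists uniquely, so it does not matter whether it is listed as data.)

For an equivalence of extensions, put $\ell^X=J_{X,m}$. The conditions hold because (4) involves only structure that $(F,J)$ preserves. This assignment respects composition.

Conversely, take any $(F,J,\ell)$. By (P), the unit constraint extends to a module isomorphism $F|_{\mathcal B}\cong\mathrm{id}$. After transport along it, $F|_{\mathcal B}$ is the identity module functor and $J_{\mathbf 1,m}=\mathrm{id}$. Linearity of $J$ in its first variable, at $(\mathbf 1,m)$, gives $\ell^X=J_{X,m}$. In particular $J$ is the identity on $\mathcal B\times\mathcal B$. So $(F,J,\ell)$ comes from an equivalence of extensions.

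A monoidal isomorphism $\eta$ between equivalences of extensions satisfies $\eta_{\mathbf 1}=\mathrm{id}$ and
$$\eta_{Xm}\circ J_{X,m}=J'_{X,m}\circ(\eta_X\otimes\eta_m).$$
It is therefore linear exactly when $\eta|_{\mathcal B}=\mathrm{id}$.

We have constructed a 2-functor that is essentially surjective on objects and on 1-cells, and bijective on 2-cells. This proves Theorem 1. ∎

## 6. The other three types of extension

The same proof gives the remaining classifications [DN, Theorems 8.5, 8.13 and 8.24].

**Central extensions correspond to monoidal 2-functors $G\to\mathbf{Pic}(\mathcal B)$.** Here $G$ is any finite group and $\mathbf{Pic}(\mathcal B)$ is the invertible part of $\mathbf{Mod}(\mathcal B)$. A central structure is a natural family of isomorphisms $c_{X,m}$, for $X\in\mathcal B$ and $m\in\mathcal C$, that extends the braiding of $\mathcal B$ and satisfies both hexagons.

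Delete $\sigma$, $b$, (F3) and (F4) from §5. In Step 3, $\beta$ is a central structure: its hexagons are the first equation in (1) for $\ell_2$ and the linearity of $a$ in its third variable. In Step 4, linearity of $J$ in its second variable says that $F$ preserves the central structure.

**Symmetric extensions correspond to symmetric monoidal 2-functors $A\to\mathbf{Pic}_{sym}(\mathcal B)$.** Here $\mathcal B$ is symmetric, and $\mathbf{Pic}_{sym}(\mathcal B)$ is the full part of $\mathbf{Pic}_{br}(\mathcal B)$ on the objects with $\sigma=\mathrm{id}$, with trivial syllepsis. On pure tensors, the symmetry axiom for a 2-functor is $b_{m,n}b_{n,m}=\mathrm{id}$. A symmetric extension has $\sigma=\mathrm{id}$ by (4). So Theorem 1 restricts to the required equivalence.

This equivalence is symmetric monoidal. The product of extensions and the pointwise product of 2-functors are both $\bigoplus_x\mathcal C_x\boxtimes\mathcal C'_x$, with tensor product and constraints given factorwise on pure tensors. Both products take their coherence data degreewise from $\mathbf{Mod}(\mathcal B)$.

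**Tensor extensions correspond to monoidal 2-functors $G\to\mathbf{BrPic}(\mathcal B)$.** Here $\mathcal B$ is any tensor category, and $\mathbf{BrPic}(\mathcal B)$ is the invertible part of the 2-category of bimodule categories. Principle (P) holds for bimodules. A functor of $r$ variables now carries two outer module structures and $r-1$ balancings. For an extension, take all of these to be associators. The axioms hold by Mac Lane's coherence theorem.

Conversely, transport along the unit, $\lambda$ and $\rho$, so that $\mathcal C_e=\mathcal B$ and $\otimes$ restricts to the two actions. The two prescriptions agree on $\mathcal B\times\mathcal B$ because $\lambda_{\mathbf 1}=\rho_{\mathbf 1}$. Evaluate the compatibility of $a$ with the constraints at $(\mathbf 1,m,n)$, $(m,\mathbf 1,n)$ and $(m,n,\mathbf 1)$. This identifies the three constraints of $\otimes$ with $a_{X,m,n}$, $a_{m,X,n}$ and $a_{m,n,X}$. In Step 4, evaluation at $(\mathbf 1,m)$ and $(m,\mathbf 1)$ identifies the two module structures of $F$ with $J_{X,m}$ and $J_{m,X}$. Lemma 2 and the argument for 2-cells apply as before.
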